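\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dg}{\delta_{\mathrm{gauge}}}
\newcommand{\ds}{\delta_{\mathrm{susy}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Hidden symmetries of interacting $p$-form gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidden symmetries act trivially on the field strengths on-shell but do not reduce to gauge transformations. They are classified, to all orders in the coupling constant, for all consistent interactions of $p$-form potentials and matter fields in which the field strengths and the matter fields have gauge invariant completions. The problem is reduced to linear algebra in a free differential algebra. Interactions can make the hidden symmetries non-abelian. For vertices of at least cubic order in $n$ dimensions their Lie algebra is nilpotent of class at most $n-2$, and this bound is attained. Topological mass terms can give $\mathfrak{gl}(N)$. Hidden symmetries commute with all supersymmetries, linear or not, up to on-shell gauge transformations.
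\end{abstract}

\maketitle

This letter deals with the hidden symmetries of $p$-form gauge theories in the presence of interactions. These are global symmetries which, on-shell, annihilate the field strengths and yet differ from every gauge transformation. They were introduced by Brandt \cite{B}, who classified them for Maxwell-type actions with decoupled matter fields. In $n$ dimensions their Noether currents are then the polynomials of form-degree $n-1$ in the Hodge duals of the field strengths. They commute on-shell with each other and with linear supersymmetry transformations, and they include the central charge of the vector-tensor multiplet \cite{VT}. For interacting models, \cite{B} lists examples in which a hidden symmetry is deformed or gauged, but gives no classification.

We shall give the classification for interacting theories. No particular form of the vertices is assumed. We only require that the field strengths and the matter fields have completions which are gauge invariant on-shell, and we show that this holds automatically when there are no 1-form potentials. The result is Eq.~(\ref{main}). We then determine the commutators of hidden symmetries with each other and with supersymmetry transformations. All statements are local in spacetime and refer to formal series in the coupling constant.

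The main input is the characteristic cohomology of free $p$-forms in degrees below $n-1$, computed by Henneaux, Knaepen and Schomblond \cite{HKS}. Their results extend to interactions which do not deform the gauge transformations. The Freedman--Townsend and Chapline--Manton couplings \cite{FT,CM} and their generalizations \cite{HK,BD,BST} do deform them, and are included here.

Several of the ideas used below are known from other contexts. Non-invariant closed completions of dual field strengths are due to Page \cite{Page}, and their charges need not commute \cite{Moore}. Free differential algebras are a familiar description of $p$-form field equations \cite{DF,SS,AKL}, and the non-abelian algebra of $p$-form gauge transformations in supergravity was found in \cite{CJLP}. Exterior products of conserved forms were studied in \cite{Brauner,CW}, and brackets of lower-degree conservation laws in \cite{Sh}. The algebraic structure that we find is the one suggested by the topological boundary conditions of \cite{PSV}; here it is derived from an arbitrary Lagrangian in our class. To our knowledge, neither the classification nor the Lie algebra of hidden symmetries has been obtained before for such interactions.

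\section*{Consistent interactions}

We work on $\mathbb{R}^n$, $n\geq3$, with a background metric. The fields $\Phi$ are finitely many bosonic potentials $A^a$ of degrees $1\leq p_a\leq n-2$, and bosonic or fermionic matter fields $\phi^i$. Local forms are polynomial in the fields and their derivatives at each order in the coupling constant $g$, and may depend smoothly on $x$. Wedge symbols are omitted, $\simeq$ is equality modulo $d$-exact forms, and $X^{(0)}$ is the value of $X$ at $g=0$. The Lagrangian is an $n$-form
\beq
L=L_0+gL_1+g^2L_2+\dots
\label{L}
\eeq
Here $L_0$ is the sum of the Maxwell Lagrangians of the $A^a$ and a quadratic Lagrangian for the $\phi^i$. The latter has no gauge symmetry, in the sense that the left hand sides $\mathcal{K}\phi$ of its field equations and all their derivatives can be taken as part of the jet coordinates. We put $q_a=n-1-p_a$ and introduce the $q_a$-forms $G_a=\pm\star dA^a$, with signs such that $\delta L_0\simeq dG_a\,\delta A^a$ for variations of the potentials. Equality on-shell (weak equality) is written $\approx$ for $L$ and $\approx_0$ for $L_0$.

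The interaction is assumed to be consistent \cite{BH}: there are transformations with $\dg(\epsilon)L\simeq0$ and
\[
\dg(\epsilon)A^a=d\epsilon^a+O(g),\qquad \dg(\epsilon)\phi^i=O(g).
\]
We call the theory \emph{neutral} if there are local completions
\beq
\cF^a=dA^a+O(g),\qquad \hat\phi^i=\phi^i+O(g)
\label{neutral}
\eeq
with $\dg(\epsilon)\cF^a\approx0$ and $\dg(\epsilon)\hat\phi^i\approx0$. The letter $I$ will stand for any of the $\cF^a$ and $\hat\phi^i$.

A symmetry is a local transformation with $\delta L\simeq0$. Its current $j$ is defined by $\delta\Phi\cdot\delta L/\delta\Phi=dj$, and is called trivial if it is weakly exact. The commutator $[\delta_1,\delta_2]$ has the current $\delta_1j_2$, up to a trivial one \cite{report}.

We shall use three standard tools.

(a) \emph{If $gX\approx0$, then $X\approx0$.} Write $gX$ as a combination of field equations. At $g=0$ this gives a Noether identity of $L_0$. By consistency it extends to one of $L$, which can be subtracted before dividing by $g$. Weak equations can therefore be treated order by order.

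(b) \emph{If a transformation $Y(\lambda)$ depends linearly on arbitrary functions $\lambda$ and $Y(\lambda)L\simeq O(g^k)$, then $Y(\lambda)\approx\dg(\epsilon)+O(g^k)$ for some local $\epsilon$.} The case $k=\infty$ is included. Indeed, $Y^{(0)}$ is the sum of a free gauge transformation and a graded antisymmetric combination of the free field equations \cite{HT,report}. Both terms extend to symmetries of $L$ which are weakly gauge transformations. One subtracts these and repeats the argument.

A symmetry $\delta$ with trivial current is of this type. To see this, choose $j\approx0$, multiply the equation defining $j$ by a function $\lambda$ and integrate by parts. This gives $Y(\lambda)$ with $Y(\lambda)L\simeq0$ and $Y(1)=\delta$. In the same way, a symmetry of $L_0$ with trivial current extends to a symmetry of $L$ which is weakly a gauge transformation.

(c) \emph{A form of degree $<n$ which is linear in arbitrary functions and weakly closed is weakly $d$ of a form of the same kind.} This is the algebraic Poincar\'e lemma of \cite{Wald}. Its homotopy only takes total derivatives of the coefficients, so it respects weak equality. We also use that a linear differential operator which vanishes weakly on all closed $p$-forms $\xi$ is weakly a differential operator acting on $d\xi$. This is linear algebra on the jets of $\xi$.

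\section*{Characteristic cohomology}

Let $\Lambda=\bigoplus_k\Lambda^k$ be the free graded commutative algebra with generators $y_a$ of degree $q_a$. We write $\partial^a$ for the left derivative with respect to $y_a$, and $f(G)$ for the result of substituting $G_a$ for $y_a$ in $f\in\Lambda$. In the free theory one has
\begin{align}
dX\approx_00&\ \Rightarrow\ X\approx_0f(G)+dY &&(\deg X\leq n-2),\label{c1}\\
f(G)\approx_0dY&\ \Rightarrow\ f=0 &&(\deg f\leq n-1).\label{c2}
\end{align}
For degrees up to $n-2$ and without matter fields, this is Theorem 2.1 of \cite{HKS}; see \cite{HKS,B} for curved backgrounds.

The extension to matter fields is known \cite{BBH,B}. We recall the argument because it will be needed again. Let $X$ be weakly closed, of form-degree at most $n-2$, and homogeneous of degree $m>0$ in $\phi$. Let $X'(\chi)$ be its linearization in the direction of an arbitrary matter field $\chi$. Then $dX'(\chi)\approx_0U(\mathcal{K}\chi)$ for some differential operator $U$. The jets of $\mathcal{K}\chi$ are arbitrary, so $dU\approx_00$, and (c) gives $U\approx_0dU_1$. A second use of (c) gives $X'(\chi)\approx_0U_1(\mathcal{K}\chi)+dY(\chi)$. For $\chi=\phi$ this reads $mX\approx_0dY(\phi)$, which proves (\ref{c1}).

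In (\ref{c2}) one can set $\phi=0$. For $\deg f=n-1$, note that $f(G)$ is the current of $\delta A^a=\partial^af(G)$. If it is trivial, then $\partial^af(G)$ is weakly exact by (b). It has degree $p_a\leq n-2$, so $\partial^af=0$ and $f=0$.

We need the classification of \cite{B} as a statement about currents. If $Z$ is a symmetry of $L_0$ with current $j$, then
\beq
d(ZA^a)\approx_00,\ Z\phi^i\approx_00\ \Rightarrow\ j\approx_0J(G)+dY
\label{c3}
\eeq
with $J\in\Lambda^{n-1}$. To prove it, linearize the equation defining $j$ in an arbitrary direction $(\alpha,\chi)$. The assumptions give $dj'\approx_0d(G_a(\alpha)\,ZA^a)$, and so
\[
j'(\alpha,\chi)\approx_0G_a(\alpha)\,ZA^a+dY(\alpha,\chi).
\]
We may take $j$ homogeneous in $A$ and in $\phi$. If it depends on $\phi$, the choice $(\alpha,\chi)=(0,\phi)$ shows that it is trivial. Otherwise choose $(A,0)$ and apply (\ref{c1}) to $ZA^a$. Note that $J=0$ for a fermionic symmetry, since every term of its current contains a matter field.

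\section*{The field equations as a free differential algebra}

We claim that \emph{the theory is neutral if and only if} there exist local $q_a$-forms $P_a=G_a+O(g)$, a derivation $Q=Q_a(y)\partial^a=O(g)$ of $\Lambda$ of degree one, and transformations $R(\xi)$ such that
\beq
\begin{gathered}
R(\xi)L\simeq E_a\xi^a,\qquad E_a:=dP_a-Q_a(P),\\
Q^2=0.
\end{gathered}
\label{fda}
\eeq
Here $R(\xi)$ depends linearly on arbitrary $p_a$-forms $\xi^a$ and their derivatives, with $R(\xi)A^a=\xi^a+O(g)$ and $R(\xi)\phi^i=O(g)$. Thus the field equations of the potentials take the form $dP_a\approx Q_a(P)$. We also claim that \emph{every consistent theory without 1-form potentials is neutral}.

We begin with identities that hold for any $P$ and $Q$. On collections of forms $\xi^a$ of degrees $p_a+s$ define
\beq
(D\xi)^b=(-)^{q_b}d\xi^b+(\partial^bQ_a)(P)\,\xi^a .
\label{D}
\eeq
Let $\bar D$ be the same operator on collections of elements of $\Lambda$, with $Q$ in place of $d$ and $y$ in place of $P$. Then
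\begin{align}
df(P)&=(Qf)(P)+E_a\,\partial^af(P),\label{i1}\\
dE_a&=-(Q^2y_a)(P)-E_b\,\partial^bQ_a(P),\label{i2}\\
d(E_a\epsilon^a)&=-(Q^2y_a)(P)\,\epsilon^a-E_a(D\epsilon)^a,\label{i3}\\
\bar D\,\partial f&=\partial(Qf),\label{i4}\\
(D^2\epsilon)^b&=(\partial^bQ^2y_a)(P)\,\epsilon^a+\dots,\label{i5}
\end{align}
where the dots are terms of the form $\pm E_c\,\partial^c\partial^bQ_a(P)\epsilon^a$. Eq.~(\ref{i1}) is the chain rule, and (\ref{i2}), (\ref{i3}) follow from it. For the other two, adjoin generators $v_a$ of degree $q_a$ on which $d$ (or $Q$) acts by $v_a\mapsto v_b\partial^bQ_a$. Then $d(v_a\xi^a)=v_a(D\xi)^a$, and $Q$ commutes with $f\mapsto v_a\partial^af$. This gives (\ref{i4}), and (\ref{i5}) follows by computing $d^2v_a$.

We also need a factorization property. Let $1\leq k\leq\infty$, and suppose that $D^2\epsilon\approx O(g^k)$ and $R(D\epsilon)I\approx O(g^k)$ for all $(p_a-1)$-forms $\epsilon^a$. Then there are linear differential operators $V_I$, $N_I$ with
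\beq
R(\xi)I\approx V_I(D\xi)+g^kN_I(\xi).
\label{fac}
\eeq
Indeed, the lowest order of $R(\xi)I$ vanishes weakly on closed forms, so it factors through $d\xi$ by (c). One subtracts the corresponding operator acting on $D\xi$, divides by $g$ and repeats. The first step is explicit: $V_I^{(0)}(\zeta)=(-)^{q_b}\zeta^b$ for $I=\cF^b$, and $V_I^{(0)}=0$ for $I=\hat\phi^i$.

Now let the theory be neutral. We construct $P$, $Q$ and $R$ by induction. Suppose that
\beq
R(\xi)L\simeq(E_a-g^kX_a)\xi^a,\qquad Q^2y_a=g^kW_a .
\label{ind}
\eeq
For $k=1$ this holds with $P=G$, $Q=0$ and $R=R^{(0)}$. Eq.~(\ref{ind}) implies $E_a\approx g^kX_a$, so (\ref{i2}) and (\ref{i3}) give
\begin{gather}
T_a:=W_a^{(0)}(G)+dX_a^{(0)}\approx_00,\label{T}\\
R(D\epsilon)L\simeq-g^kT_a\epsilon^a+O(g^{k+1}).\label{T2}
\end{gather}
We shall show that
\beq
W_a^{(0)}=0,\qquad X_a^{(0)}=f_a(G)+dY_a+\hat X_a
\label{goal}
\eeq
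with $\hat X_a\approx_00$. For $p_a\geq2$ the degree of $T_a$ is at most $n-1$, and (\ref{goal}) follows from (\ref{T}), (\ref{c2}) and (\ref{c1}).

For $p_a=1$ we use neutrality. By (\ref{T}), integration by parts yields transformations $Z(\epsilon)$ with $Z(\epsilon)L_0\simeq T_a\epsilon^a$. By (\ref{T2}) and (b), $R(D\epsilon)+g^kZ(\epsilon)$ is weakly a gauge transformation up to $O(g^{k+1})$. Hence
\[
R(D\epsilon)I+g^kZ(\epsilon)I\approx O(g^{k+1}).
\]
Moreover $(D^2\epsilon)^b\approx g^k\partial^bW_a(P)\epsilon^a+O(g^{k+1})$ by (\ref{i5}), so (\ref{fac}) applies. Set $\epsilon^a=1$ for the given value of $a$, set the other parameters to zero, and call the resulting transformation $Z$. For this choice $D\epsilon=O(g)$. Thus $N_I$ does not contribute at order $g^k$, and we find
\beq
d(ZA^b)\approx_0-(-)^{q_b}\partial^bW_a^{(0)}(G),\qquad Z\phi^i\approx_00 .
\label{key}
\eeq
The degree of $\partial^bW_a$ is $p_b+1\leq n-1$. By (\ref{c2}) all derivatives of $W_a^{(0)}$ vanish, so $W_a^{(0)}=0$. Then $Z$ is a symmetry of $L_0$ whose current is weakly equal to $X_a^{(0)}$, and (\ref{c3}) gives (\ref{goal}).

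Choose $R'$ with $R'(\xi)L_0\simeq\hat X_a\xi^a$. The replacements
\[
P_a\to P_a-g^kY_a,\quad Q_a\to Q_a+g^kf_a,\quad R\to R+g^kR'
\]
change $Q^2$ only at order $g^{k+1}$ and give (\ref{ind}) with $k+1$. This proves (\ref{fda}).

Conversely, assume (\ref{fda}). By (\ref{i3}), $R(D\epsilon)$ is a gauge symmetry. It reduces to the free one at $g=0$, up to signs of the parameters. By (b) we may therefore take
\beq
\dg(\epsilon)=R(D\epsilon)
\label{gauge}
\eeq
from now on. Also $D^2\approx0$ by (\ref{i5}). Suppose that $I$ has been constructed with $\dg(\epsilon)I\approx O(g^k)$, $k\geq1$. Then $\dg(\epsilon)I\approx g^kN_I(D\epsilon)$ by (\ref{fac}). The commutator of two gauge transformations is weakly a gauge transformation with parameters of order $g$. It follows that
\[
\dg^{(0)}(\epsilon)\,N_I^{(0)}(D^{(0)}\epsilon')\approx_0\dg^{(0)}(\epsilon')\,N_I^{(0)}(D^{(0)}\epsilon).
\]
Complete the jets of $dA$ and $\phi$ to a system of jet coordinates by further linear coordinates $z$. The $z$ do not occur in the free field equations, and the free gauge transformations are arbitrary translations of them. The last equation says that $N_I^{(0)}$ is a closed 1-form in the $z$. The ordinary Poincar\'e lemma gives $N_I^{(0)}(D^{(0)}\epsilon)\approx_0\dg^{(0)}(\epsilon)I'$, and $I-g^kI'$ is invariant to one more order. So the theory is neutral.

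Finally, neutrality entered the construction of (\ref{fda}) only for $p_a=1$. This proves the second claim.

\section*{Hidden symmetries}

Let the theory be neutral. A symmetry $\delta$ is hidden if
\beq
\delta\cF^a\approx0,\qquad\delta\hat\phi^i\approx0
\label{hid}
\eeq
and $\delta$ is not weakly a gauge transformation. This does not depend on the choice of the completions (\ref{neutral}). Indeed, the lowest order of a weakly gauge invariant local function is weakly independent of the $z$. By iteration, the function is weakly equal to a function of $x$, the $I$ and their derivatives. Thus (\ref{hid}) means that $\delta$ annihilates all gauge invariant local functions on-shell.

Let $\cH$ be the space of symmetries satisfying (\ref{hid}), modulo those which are weakly gauge transformations. We admit finitely many negative powers of $g$, so that $\cH$ is a vector space over the formal Laurent series. Fix any solution of (\ref{fda}), and define
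\beq
\delta_J=R\big(\partial J(P)\big),\qquad J\in\Lambda^{n-1}.
\label{dJ}
\eeq
Our main result is the following. \emph{If $QJ=0$, then $\delta_J$ is a symmetry with current $J(P)$ and satisfies (\ref{hid}). The map $J\mapsto\delta_J$ induces an isomorphism}
\beq
\cH\cong\frac{\{J\in\Lambda^{n-1}:\ QJ=0\}}{\{J\in\Lambda^{n-1}:\ \partial J=\bar De\ \text{for some}\ e^a\in\Lambda^{p_a-1}\}}\,.
\label{main}
\eeq
For $L=L_0$ one has $P=G$ and $Q=0$, and this is the classification of \cite{B}.

In the proof we may work with power series, after multiplying by a power of $g$. For any $J\in\Lambda^{n-1}$, Eqs.~(\ref{i1}), (\ref{i4}) and (\ref{fac}) with $k=\infty$ give
\beq
\delta_JL\simeq-(QJ)(P),\qquad \delta_JI\approx V_I\big((\partial QJ)(P)\big).
\label{two}
\eeq
If $QJ=0$, then $\delta_J$ is a symmetry satisfying (\ref{hid}), and (\ref{i1}) identifies its current as $J(P)$, up to weakly vanishing terms.

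Next let $\delta$ be any symmetry satisfying (\ref{hid}). Suppose that
\[
\delta=\delta_J+Y+g^kZ,\qquad QJ=g^kW,
\]
where $Y$ is a symmetry which is weakly a gauge transformation. This holds for $k=0$ with $J=0$ and $Y=0$. By (\ref{two}),
\[
ZL\simeq W(P),\qquad ZI\approx-V_I\big(\partial W(P)\big).
\]
At $g=0$ the second equation has the form (\ref{key}), and so $W^{(0)}=0$. Hence $Z^{(0)}$ is a symmetry of $L_0$ to which (\ref{c3}) applies. Let $J'(G)$ be its current, up to trivial terms. Then $Z^{(0)}-\delta_{J'}^{(0)}$ has a trivial current. By (b) it is the lowest order of a symmetry $Y'$ which is weakly a gauge transformation. Replacing $J$ by $J+g^kJ'$ and $Y$ by $Y+g^kY'$ raises $k$ by one, because $Q=O(g)$. In the limit, $\delta\approx\delta_J+\dg(\epsilon)$ with $QJ=0$.

It remains to find the kernel. The map $\xi\mapsto R(\xi)A$ is $1+O(g)$, so $\delta_J\approx\dg(\epsilon)$ is equivalent to $\partial J(P)\approx D\epsilon$. If $\partial J=\bar De$, this holds with $\epsilon=e(P)$. Conversely, let $\partial J(P)\approx D\epsilon$ for some local $\epsilon$, and suppose that
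\[
\epsilon\approx e(P)+D\lambda+g^k\epsilon',\qquad \partial J-\bar De=g^kw,
\]
as is trivially true for $k=0$. Applying $D$ gives $w(P)\approx D\epsilon'$. At $g=0$, (\ref{c2}) yields $w^{(0)}=0$, and then (\ref{c1}) yields $\epsilon'^{(0)}\approx_0e'(G)+D^{(0)}\lambda'$. Adding $g^ke'$ to $e$ and $g^k\lambda'$ to $\lambda$ raises $k$ by one. In the limit $\partial J=\bar De$, and (\ref{main}) is proved.

By (\ref{i4}), $\cH$ is a quotient of the cohomology $H^{n-1}(\Lambda,Q)$. It can be a proper quotient, as an example will show. However,
\beq
\cH\cong H^{n-1}(\Lambda,Q)
\label{weights}
\eeq
whenever $Q$ commutes with $\nu=\sum_a\nu_ay_a\partial^a$ for some positive weights $\nu_a$. In that case the substitution $v_a\mapsto\nu_ay_a$ commutes with $Q$. It turns $\partial J=\bar De$ into $\nu J=Q(\sum_a\nu_ay_ae^a)$, so $J$ is $Q$-exact.

\section*{The algebra of hidden symmetries}

The commutator makes $\cH$ a Lie algebra. We claim that there are polynomials $\pi_{ab}\in\Lambda^{q_a-p_b}$ of order $g$, independent of $J$ and $K$, such that in $\cH$
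\beq
[\delta_J,\delta_K]=\delta_{\{J,K\}},\qquad \{J,K\}=\pi_{ab}\,\partial^bJ\,\partial^aK .
\label{br}
\eeq
Furthermore, \emph{if each $L_k$ is homogeneous of degree $k+2$ in the fields, then $\cH$ is nilpotent of class at most $n-2$}. That is, every nested commutator of $n-1$ elements vanishes. Any interaction whose vertices are at least cubic takes this form when the fields are rescaled by $g$.

We first prove a variant of (c) in the free theory. Let $N(\xi)$ be a form of degree $<n$ which is linear in a $p$-form $\xi$ and its derivatives, and let $w$ be a weakly closed $r$-form. If $dN(\xi)\approx_0w\xi$ for all closed $\xi$, then
\beq
N(\xi)\approx_0c\,\xi+dY(\xi),\qquad dc\approx_0w
\label{desc}
\eeq
for all closed $\xi$. For $p=0$ take $c=N(1)$. For $p>0$, (c) gives $N(d\epsilon)-(-)^rw\epsilon\approx_0dN_1(\epsilon)$. For closed $\epsilon$ this is the same problem with $p-1$. By induction and (c),
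\[
N_1(\epsilon)\approx_0-(-)^rc\,\epsilon+dY_1(\epsilon)+Y(d\epsilon)
\]
for all $\epsilon$, with $dc\approx_0w$. Inserting this gives (\ref{desc}).

For forms $u_a$ of degrees $q_a+s$ put
\[
(\Delta u)_a=du_a-(-)^su_b\,\partial^bQ_a(P).
\]
This operator is adjoint to $D$,
\beq
d(u_a\xi^a)=(\Delta u)_a\xi^a+(-)^su_a(D\xi)^a,
\label{adj}
\eeq
and so $\Delta^2\approx0$. For $\pi_{ab}\in\Lambda^{q_a-p_b}$ the Leibniz rule gives
\beq
\Delta\big(\pi(P)\xi\big)_a\approx(\mathcal{L}\pi)_{ab}(P)\,\xi^b\pm\pi_{ab}(P)(D\xi)^b,
\label{Lpi}
\eeq
which defines polynomials $\mathcal{L}\pi$ that are linear in $\pi$ and in $Q$.

We now construct $\pi$ with $\mathcal{L}\pi=0$, and an operator $Y$, such that
\beq
R(\xi)P\approx\pi(P)\xi+\Delta Y(\xi)\qquad\text{if }D\xi\approx0 .
\label{RP}
\eeq
By the argument which gave (\ref{fac}), it suffices to do so for $\xi=D\epsilon$. Suppose that (\ref{RP}) holds for such $\xi$ up to a term $g^kN(\xi)$, and that $\mathcal{L}\pi=g^kw$. For $k=1$ we can take $\pi=0$ and $Y=0$, since $R(\xi)P_a=\pm\star d\xi^a+O(g)$. Apply $\Delta$ to (\ref{RP}). The left hand side gives $R(D\epsilon)E$, which vanishes weakly because symmetries preserve the field equations. Therefore $\Delta N(\xi)\approx-w(P)\xi$. At $g=0$ we can use (\ref{desc}) for each pair of indices. Eq.~(\ref{c2}) gives $w^{(0)}=0$, and (\ref{c1}) gives
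\[
N^{(0)}(\xi)\approx_0\pi'(G)\xi+dY'(\xi)
\]
on closed forms. For general $\xi$ the two sides differ by an operator acting on $d\xi=\pm D\xi+O(g)$. So adding $g^k\pi'$ to $\pi$ and $g^kY'$ to $Y$ raises $k$ by one, which proves (\ref{RP}).

Let $QJ=QK=0$. The current of $[\delta_J,\delta_K]$ is $(\delta_JP_a)\,\partial^aK(P)$. By (\ref{RP}) and (\ref{adj}) it equals $\{J,K\}(P)$ up to a trivial current. Eqs.~(\ref{adj}) and (\ref{Lpi}) also hold in $\Lambda$, with $Q$ in place of $d$, and there they give $Q\{J,K\}=0$. Now (\ref{br}) follows from (b).

In the homogeneous case give weight $1$ to the fields and to the $y_a$, and weight $-1$ to $g$. All steps in the construction of $P$, $Q$, $R$ and $\pi$ can be projected to a definite weight, and $\pi$ then has weight zero. Since $\pi=O(g)$, each of its monomials contains a generator. Each monomial of $J\in\Lambda^{n-1}$ contains at least two generators, because $q_a\leq n-2$. By (\ref{br}), each monomial in a nested bracket of $m$ elements contains at least $m+1$ generators. An element of $\Lambda^{n-1}$ contains at most $n-1$. This proves the nilpotency.

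\section*{Nonlinear hidden central charges}

The hidden symmetries form an ideal in the algebra of all symmetries modulo on-shell gauge transformations. In addition, \emph{every} fermionic global symmetry of a neutral theory satisfies
\beq
[\delta_J,\ds]\approx\dg(\epsilon)
\label{susy}
\eeq
for some local $\epsilon$. This extends the corresponding result of \cite{B}, whose derivation used the linearity of $\ds$.

To see this, let $\delta'$ be any symmetry. By (b), $[\dg(\epsilon),\delta']$ is weakly a gauge transformation. Hence $\delta'I$ is weakly gauge invariant and is annihilated by $\delta_J$. It follows that $[\delta_J,\delta']$ satisfies (\ref{hid}), so $\cH$ is an ideal. If $\delta'$ is fermionic, then so is the commutator. In the proof of (\ref{main}) one then has $J'=0$ at every step, by the remark following (\ref{c3}). This gives (\ref{susy}).

In a Poincar\'e invariant theory in flat spacetime, the Poincar\'e algebra also acts trivially on $\cH$. Let $M\subset\cH$ consist of the classes of symmetries without negative powers of $g$. The proof of (\ref{main}) shows that $M$ is finitely generated over the power series. Poincar\'e transformations commute with $\delta_J^{(0)}$, so they map $M$ into $gM$. The Poincar\'e algebra is its own commutator algebra, so they map $M$ into $g^kM$ for all $k$, and hence to zero.

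Suppose now that the supersymmetry transformations close into translations on $\cF^a$ and $\hat\phi^i$, on-shell. Then (\ref{main}) gives, on all fields,
\beq
[\ds,\ds']\approx a^\mu\partial_\mu+\delta_J+\dg(\epsilon),\qquad QJ=0 .
\label{cc}
\eeq
By (\ref{susy}) and the Jacobi identity, this $\delta_J$ commutes with all of $\cH$. So only the centre of $\cH$ can supply hidden central charges.

\section*{Examples in 4 dimensions}

Take one 1-form $A$ and three 2-forms $B^i$, with a Chapline--Manton coupling for the third one:
\[
F=dA,\quad H^{1,2}=dB^{1,2},\quad H^3=dB^3+gA\,dA .
\]
Let $L$ be any Lagrangian (\ref{L}) built from $F$, $H^i$, matter fields and their derivatives. This includes the $N=1$ supersymmetric model of a vector multiplet and three linear multiplets, one of them coupled to the Chern--Simons multiplet (see e.g.\ \cite{BT}). Define $\mathcal{G}$ and $h_i$ by $\delta L\simeq-\mathcal{G}\,\delta F+h_i\,\delta H^i$. Integration by parts gives
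\begin{gather*}
\delta L\simeq dP\,\delta A+dh_i\,\delta B^i+g\,dh_3\,A\,\delta A,\\
P=\mathcal{G}-2g\,h_3A .
\end{gather*}
This is (\ref{fda}) with $Q=0$. Hence $\cH$ has dimension four, and its currents are $J_i=Ph_i$ and $J_0=h_1h_2h_3$. The first three symmetries are
\[
\delta_iA=h_i,\qquad \delta_iB^j=\delta_i^jP-g\,\delta_3^j\,Ah_i .
\]
Since $\delta_iP\approx-2g\,h_3h_i$, the only nonzero bracket is
\beq
\{J_1,J_2\}=-2g\,J_0 .
\eeq
Thus $\cH$ is the sum of a Heisenberg algebra and a one-dimensional algebra, whatever the gauge invariant couplings are.

Nilpotency can fail when there are quadratic vertices. Take $N$ 1-forms $A^a$ and $N$ 2-forms $B_a$, with dual field strengths $G_a$ and $h^a$, and the topological mass term $L=L_0+gB_adA^a$. Then (\ref{fda}) holds with $Q=0$ and
\[
P_a=G_a-gB_a,\qquad P'^a=h^a+gA^a .
\]
For a constant matrix $c$, the current $J_c=P_ac^a{}_bP'^b$ belongs to $\delta_cA=cP'$, $\delta_cB=Pc$. One has $\delta_cP'\approx g\,cP'$ and $\delta_cP\approx-g\,Pc$, and therefore
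\beq
\{J_c,J_{c'}\}=-g\,J_{[c,c']} .
\eeq
The $N^2$ commuting linear symmetries of \cite{B} are thus deformed into $\mathfrak{gl}(N,\mathbb{R})$. By Ado's theorem, every finite dimensional real Lie algebra is realized by hidden symmetries.

Next consider the model of \cite{BD,BST}, in which a vector $V$ gauges the hidden symmetry of a 1-form $A$ and a 2-form $B$. Its first order form gives (\ref{fda}) with $Qy_A=Qy_B=0$ and $Qy_V=\pm g\,y_Ay_B$. The weights $\nu_A=\nu_B=1$, $\nu_V=2$ allow us to use (\ref{weights}). The gauged current $y_Ay_B$ is exact, and exactly one hidden symmetry remains, with $J=y_Vy_B$.

\section*{Examples in $n$ dimensions}

The bound on the nilpotency class is attained for every $n$. Let $m=n-3$, and let $\theta_1,\dots,\theta_m$ anticommute with each other and with the $dx^\mu$. Take 1-forms $A^1,\dots,A^m$ and $(n-2)$-forms $B^0,\dots,B^m$. For each subset $S\subset\{1,\dots,m\}$ take a form $C^S$ of degree $1+|S|$, and let $\theta_S$ be the ordered product of the $\theta_i$ with $i\in S$. Put
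\[
C=\sum_S\theta_SC^S,\quad \sigma=A^i\theta_i,\quad \nabla=e^{-g\sigma}d\,e^{g\sigma}=d+g\,d\sigma .
\]
Let $L$ be the sum of the Maxwell terms of $dA^i$, $dB^j$ and the components of $\nabla C$. It has a cubic term $gL_1$ and a quartic term $g^2L_2$, and is invariant under $\delta C=\nabla\epsilon$.

The $A^i$ and $B^j$ occur only through their differentials. Their variations therefore give $\delta L\simeq dP_i\,\delta A^i+dh_j\,\delta B^j$, with $h_j=\pm\star dB^j$. The variation of $C$ gives the coefficient of $\theta_1\cdots\theta_m$ in
\[
\Gamma\,\nabla\delta C\simeq d\Pi\;e^{g\sigma}\delta C,\qquad \Pi=e^{-g\sigma}\Gamma=\sum_S\theta_S\Pi_S ,
\]
where the components of $\Gamma$ are, up to signs, the Hodge duals of the complementary components of $\nabla C$. So (\ref{fda}) holds with $Q=0$, and the generators are $P_i$, $h_j$ and the $(1+|S|)$-forms $\Pi_S$.

The symmetry $\delta_i$ with current $P_ih_i$ (no sum) shifts $A^i$ by $h_i$ and annihilates $\Gamma$ and the $h_j$ on-shell. Hence $\delta_i\Pi\approx-g\,h_i\theta_i\Pi$, and
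\[
\delta_1\cdots\delta_m\big(\Pi_{\{1,\dots,m\}}h_0\big)\approx\pm g^m\,h_1\cdots h_m\,\Pi_\emptyset\,h_0 .
\]
The left hand side is the current of a nested commutator of $n-2$ hidden symmetries. The right hand side is a product of distinct generators, and is nonzero in $\cH$ by (\ref{main}).

Our last example is the Freedman--Townsend model \cite{FT} of $(n-2)$-forms $B^a$ for a Lie algebra $\mathfrak{f}$,
\[
L=\big(dh_a+\tfrac12gf_a{}^{bc}h_bh_c\big)B^a\pm\tfrac12h_a\star h_a ,
\]
with the auxiliary 1-forms $h_a$ eliminated. Here $P_a=h_a$, and $Q$ is $g$ times the Chevalley--Eilenberg differential. Eq.~(\ref{main}) becomes
\beq
\cH\cong\mathrm{im}\big(\partial:H^{n-1}(\mathfrak{f})\to H^{n-2}(\mathfrak{f},\mathfrak{f}^*)\big).
\eeq
For semisimple $\mathfrak{f}$ the target vanishes by Whitehead's theorem, so there is no hidden symmetry in any dimension. For $n=4$ the Cartan cocycle $f^{abc}y_ay_by_c$ is nevertheless nontrivial in $H^3(\mathfrak{f})$. Its symmetry is weakly a gauge transformation with parameter proportional to $h/g$. Thus (\ref{main}) cannot be replaced by (\ref{weights}) in general.

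\section*{Remark on gravity}

The $\phi^i$ may also include a graviton, gravitini or Yang--Mills potentials, with their usual free Lagrangians in flat spacetime and consistently deformed gauge symmetries. For such theories we do not prove the existence of $P$, $Q$ and $R$. Suppose instead that they are given, with $R(\xi)\phi^i=0$ and $R(D\epsilon)\cF^a\approx0$, as in our first example coupled to Einstein gravity. Then (\ref{main}) still holds, with $\hat\phi=\phi$ and with $\cH$ taken modulo the transformations (\ref{gauge}). Two points in the proof need attention.

First, the proof uses (\ref{c1}) for $\phi$-dependent forms only in degrees $p_a-1\leq n-3$, and there it remains valid. In the argument for (\ref{c1}) one now gets $dU\approx_0U_2\mathcal{N}$, where $\mathcal{N}\mathcal{K}=0$ are the Noether identities. These are irreducible, so $dU_2\approx_00$. As $U_2$ has degree less than $n$, (c) gives $U_2\approx_0dU_3$. One replaces $U$ by $U-U_3\mathcal{N}$ and continues as before.

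Second, the free symmetry $Z^{(0)}-\delta_{J'}^{(0)}$ may now contain a gauge transformation of the $\phi^i$. Since $Z^{(0)}\phi\approx_00$, its parameters $\eta$ satisfy $d\eta\approx_00$ or the weak Killing equation, which implies $\partial_\mu\partial_\nu\eta\approx_00$. By (\ref{c1}) in degree zero, $\eta$ is the sum of a field independent solution and a weakly vanishing term. The former does not contribute to the free transformation. The latter extends to a weakly vanishing parameter of the full theory. So $Y'$ exists as before.

\section*{Consequences for interactions}

Eq.~(\ref{main}) shows that a neutral interaction never increases the number of hidden symmetries. It also shows that this number depends on the interaction only through $Q$. If $Q=0$, all hidden symmetries survive, however complicated the other couplings are, although they may cease to commute.

In general, a free hidden symmetry with current $J_0(G)$ extends to a symmetry satisfying (\ref{hid}) if and only if $J_0$ is the lowest order of a solution of $QJ=0$. The two possibilities distinguished in \cite{B} can then be told apart within $\Lambda$:

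(i) If $\partial J$ is not in the image of $\bar D$, the extension is a nontrivial global symmetry.

(ii) If $\partial J=\bar De$, it is weakly the gauge transformation with parameter $e(P)$. A constant $e$ describes the gauging by a vector field. The Freedman--Townsend model shows that a hidden symmetry can also be absorbed by the gauge transformations of a higher form, with a field dependent parameter.

In a supersymmetric model with the algebra (\ref{cc}), a hidden central charge must satisfy $QJ=0$ and must have vanishing bracket with all of $\cH$. Both conditions can be tested before the nonlinear supersymmetry transformations are constructed. Theories in which 1-form potentials gauge symmetries that are not hidden are covered here only as far as the preceding remark goes, and their general treatment remains open.

\end{document}
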